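\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\re}{Re}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}

\title{Critical structures of inner functions\\ via finite Blaschke products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ivrii has shown that each non-zero cyclic subspace of the weighted Bergman space $A^2_1$ is generated by the derivative of an inner function, which is unique modulo automorphisms of the disk. We give a short proof of both existence and uniqueness that does not involve solving the Gauss curvature equation. The inner function is a limit of finite Blaschke products, and the mean value property of one harmonic function shows that its derivative is a generator.
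\end{abstract}

\section{Introduction}

A holomorphic map $I:\D\to\D$ is {\em inner} if its radial limits have modulus one almost everywhere on the unit circle $\T$. Let $A^2_1$ be the Hilbert space of holomorphic functions on $\D$ with the inner product
$$
\langle H,g\rangle=\frac{2}{\pi}\int_{\D}H(w)\overline{g(w)}\,(1-|w|^2)\,dA(w).
$$
For $H\in A^2_1$, the {\em cyclic subspace} $[H]$ is the closure of the set of polynomial multiples of $H$. The following analogue of Beurling's theorem was conjectured in \cite{Iv1} and proved in \cite{Iv2}:

\begin{theorem}
\label{main}
Let $H\in A^2_1$ be non-zero. Then $[H]=[I']$ for some inner function $I$. Any other inner function with this property has the form $\tau\circ I$ with $\tau\in\aut(\D)$.
\end{theorem}

The purpose of this note is to give a simpler proof. Apart from textbook function theory, we use one classical fact about finite Blaschke products:

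\begin{theorem}[Heins {\cite[Theorem 29.1]{Heins}}]
\label{heins}
Given $N-1$ points of $\D$, with repetitions allowed, there is a Blaschke product of degree $N$ whose critical points in $\D$ are exactly these points.
\end{theorem}

This fact is elementary (see \cite{SW}), and we recall a proof in the final remark.

\subsection{Earlier work}

The known proof of Theorem \ref{main} has two stages. Building on work of Kraus \cite{Kraus}, Ivrii \cite{Iv1} solves Dirichlet problems for $\Delta u=|H|^2e^{2u}$, lets the boundary data tend to infinity, and applies Liouville's theorem to obtain a map $I$. He shows that $I$ is inner, that $I'\in[H]$, and that $[H]$ is generated by the derivative of another self-map $I_0$. He also proves uniqueness. The second stage \cite{Iv2}, credited there to ChatGPT-6 Astra, shows that $I_0'\in[I']$. It moves along the path $I'(I_0'/I')^s$ in small steps, each justified by estimates on Carleson squares.

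We use no result from either stage. Our proof rests on a pointwise inequality between $H$ and the hyperbolic derivative of a self-map $J$, namely (\ref{eq:pointwise}) below. A duality argument shows that this inequality forces $H\in[J']$, which replaces the homotopy of \cite{Iv2}. The same inequality passes to limits of finite Blaschke products and shows that the limit is inner, which replaces the PDE construction of \cite{Iv1}.

Several ideas are borrowed. That a bound on $(1-|J|^2)H/J'$ should imply $H\in[J']$ is the insight of \cite[Theorem 3.1]{Iv2}. Pairing difference quotients and Poisson kernels with the annihilator of an invariant subspace is a familiar method in Bergman spaces; see \cite{ARR,ARS}. Lin, Lu and Zu \cite{LLZ}, in their work on spectral synthesis, add a monomial of high degree to a polynomial approximant so as to obtain a Hardy space multiplier in the limit. We adapt this device in Section \ref{sec:existence}, where the weak compactness step is as in \cite{Iv1}. The uniqueness proof is a version of the Ahlfors--Nehari comparison argument, which also underlies uniqueness in \cite{Iv1}.

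\section{Preliminaries}

We write $P[\,\cdot\,]$ for the Poisson integral and $M_r(u)=\frac1{2\pi}\int_0^{2\pi}u(re^{i\theta})\,d\theta$. For a self-map $J$ of the disk, put
$$
\lambda_J=\frac{|J'|}{1-|J|^2},\qquad\text{so that}\qquad \Delta\log(1-|J|^2)=-4\lambda_J^2 .
$$

\begin{lemma}
\label{multiplier}
If $H\in A^2_1$, $b\in H^1$ and $bH\in A^2_1$, then $bH\in[H]$.
\end{lemma}

\begin{proof}
If $b$ is bounded, its Fej\'er means tend to $b$ pointwise and boundedly, so the claim follows by dominated convergence. In general, take a holomorphic $\psi$ with $\re\psi=P[|b|]\ge|b|$. The functions $b_\delta=b/(1+\delta\psi)$ satisfy $|b_\delta|\le\min(|b|,1/\delta)$. Hence $b_\delta H\in[H]$, and $b_\delta H\to bH$ in $A^2_1$ as $\delta\to0^+$.
\end{proof}

Comparing Taylor coefficients shows that $A^2_1$ consists of the derivatives of $H^2$ functions. Let $\varphi_z(w)=(z-w)/(1-\bar zw)$. For $H=f'\in A^2_1$ and $z\in\D$, define
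\begin{equation}
\label{eq:norm}
\|H\|_z^2=\frac2\pi\int_\D|H|^2\log\frac1{|\varphi_z|}\,dA=P[|f|^2](z)-|f(z)|^2 .
\end{equation}
The second equality is the Littlewood--Paley identity for $f\circ\varphi_z$. (This is the quantity that appears in Garsia's norm on BMO.) Each $\|\cdot\|_z$ is an equivalent norm on $A^2_1$, and $\|F'\|_z\le1$ whenever $|F|\le1$.

\begin{lemma}
\label{norms}
Let $H\in A^2_1$.
\begin{enumerate}
\item[\rm(i)] The function $z\mapsto\|H\|_z^2$ is continuous, and its means $M_r$ tend to $0$ as $r\to1$.
\item[\rm(ii)] If $H(z)=0$, then $\|H/\varphi_z\|_z\le2\|H\|_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from (\ref{eq:norm}), the mean being $\|f\|_{H^2}^2-M_r(|f|^2)$. For (ii), the substitution $H\mapsto(H\circ\varphi_z)\varphi_z'$ reduces the claim to $z=0$. There the monomials are orthogonal and $\|w^n\|_0=1/(n+1)\le2\|w^{n+1}\|_0$.
\end{proof}

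\section{A duality argument}

Let $J$ be a non-constant holomorphic self-map of $\D$ and let $H\in A^2_1$. Put
$$
q=H/J',\qquad t=|q|\,(1-|J|^2).
$$
We say that $J$ {\em controls} $H$ if $q$ is holomorphic and $M_r(t^2)\to0$ as $r\to1$. By bounded convergence,
\begin{equation}
\label{eq:inner}
J\text{ controls }J'\iff J\text{ is inner}.
\end{equation}
Theorem \ref{main} will be a consequence of the following properties of this relation:

\begin{theorem}
\label{control}
Let $J$ and $H$ be as above.
\begin{enumerate}
\item[\rm(a)] $J$ controls $H$ if and only if
\begin{equation}
\label{eq:pointwise}
|H(z)|\le\sqrt2\,\|H\|_z\,\lambda_J(z),\qquad z\in\D.
\end{equation}
\item[\rm(b)] If $J$ controls $H$, then $J$ controls every element of $[H]$.
\item[\rm(c)] If $J$ controls $H$, then $H\in[J']$.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) For inner $J$, it follows that $[J']$ is exactly the set of functions that $J$ controls.

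(ii) The proof of (c) only needs $q$ to be holomorphic and $M_r(t^2)$ to be bounded. It therefore contains \cite[Theorem 3.1]{Iv2}, where $t$ is bounded, $q$ is zero-free and $H$ has a bounded primitive.
\end{remark}

\subsection{The pointwise inequality}

\begin{proof}[Proof of {\rm(a)} and {\rm(b)}]
If (\ref{eq:pointwise}) holds, then $t(z)\le\sqrt2\|H\|_z$ away from the zeros of $J'$. By Lemma \ref{norms}(i), the singularities of $q$ are removable and $M_r(t^2)\to0$.

Conversely, suppose that $J$ controls $H=f'\not\equiv0$. The function $t^2$ is smooth, and
$$
\Delta t^2\ \ge\ t^2\,\Delta\log t^2\ =\ -8t^2\lambda_J^2\ =\ -8|H|^2
$$
away from the zeros of $q$. By continuity, $\Delta t^2\ge-8|H|^2$ everywhere. As $\Delta|f|^2=4|H|^2$, the function $s=t^2+2|f|^2$ is subharmonic. Its dilates $s(r\,\cdot)$ converge to $2|f|^2$ in $L^1(\T)$, so $s\le2P[|f|^2]$. By (\ref{eq:norm}), this says that $t(z)^2\le2\|H\|_z^2$, which is (\ref{eq:pointwise}).

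For (b), the definition of control is preserved when $H$ is multiplied by a polynomial, and (\ref{eq:pointwise}) is preserved under limits in $A^2_1$.
\end{proof}

\subsection{A harmonic function}

\begin{proof}[Proof of {\rm(c)}]
Let $g\in A^2_1$ be orthogonal to $[J']$. We must show that $\langle H,g\rangle=0$. By Lemma \ref{multiplier}, $g$ is orthogonal to $bJ'$ for all $b\in H^\infty$. For $z\in\D$, set
$$
K_z(w)=\frac{w}{w-z}+\frac{\bar zw}{1-\bar zw}=\frac{w(1-|z|^2)}{(w-z)(1-\bar zw)},
\qquad
h(z)=\bigl\langle (H-q(z)J')K_z,\,g\bigr\rangle .
$$
The pole of $K_z$ is cancelled by a zero of $H-q(z)J'$. Since $K_0=1$, we have $h(0)=\langle H,g\rangle$. Moreover, with $w$ as the variable of integration,
$$
h(z)=\Bigl\langle wJ'(w)\,\frac{q(w)-q(z)}{w-z},\,g\Bigr\rangle
+\Bigl\langle H(w)\,\frac{\bar zw}{1-\bar zw},\,g\Bigr\rangle .
$$
For $z$ in a compact set, both left entries are $O(1+|H(w)|+|J'(w)|)$. The first term is therefore holomorphic in $z$ and the second is anti-holomorphic, so $h$ is harmonic.

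To estimate $h(z)$, we replace $J$ by the map $J_z=\varphi_{J(z)}\circ J$, which vanishes at $z$. Let
$$
b_z=\biggl(\frac{1-|J(z)|^2}{1-\overline{J(z)}J}\biggr)^{2},
\qquad
E=H-q(z)\,b_zJ'=H+q(z)(1-|J(z)|^2)\,J_z' .
$$
Since $b_z$ is bounded and $b_z(z)=1$, we have $E(z)=0$ and $(1-b_z)K_z\in H^\infty$. Hence $h(z)=\langle EK_z,g\rangle$. Since $|J_z|\le1$, we also have $\|E\|_z\le\|H\|_z+t(z)$. Now
$$
|K_z(w)|\,(1-|w|^2)=|w|\,\frac{1-|\varphi_z(w)|^2}{|\varphi_z(w)|}
\le\frac{2}{|\varphi_z(w)|}\log\frac1{|\varphi_z(w)|},
$$
so the Cauchy--Schwarz inequality and Lemma \ref{norms}(ii) give
$$
|h(z)|\ \le\ 2\,\|E/\varphi_z\|_z\,\|g\|_z\ \le\ 4\bigl(\|H\|_z+t(z)\bigr)\,\|g\|_z .
$$
On the circles $|z|=r$, the first factor on the right has bounded $L^2$ means, and those of $\|g\|_z$ tend to $0$ by Lemma \ref{norms}(i). Thus $|h(0)|\le M_r(|h|)\to0$.
\end{proof}

\section{Application to cyclic subspaces}

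\subsection{Existence}
\label{sec:existence}

Let $H=f'\not\equiv0$ with $f\in H^2$, and fix $\varepsilon>0$. For large $N$, choose Taylor polynomials $p_N$ of $f$ whose orders tend to infinity so slowly that $\deg p_N<N$ and $|p_N'|\le\varepsilon N/2$ on $\T$. Set
$$
H_N=(p_N+\varepsilon z^N)' .
$$
Then $H_N\to H$ locally uniformly, and $|H_N|\ge\varepsilon N/2$ on $\T$. By Rouch\'e's theorem, all $N-1$ zeros of $H_N$ lie in $\D$.

Theorem \ref{heins} provides a Blaschke product $B_N$ of degree $N$ with these critical points, and we may arrange that $B_N(0)=0$. As $B_N'$ does not vanish on $\T$, the quotient $b_N=B_N'/H_N$ is holomorphic and zero-free on the closed disk. In particular, $B_N$ controls $H_N$, so
\begin{equation}
\label{eq:finite}
|H_N(z)|\le\sqrt2\,\bigl(\|p_N'\|_z+\varepsilon\bigr)\,\lambda_{B_N}(z)
\end{equation}
by Theorem \ref{control}(a). The mean of $|B_N'|$ on $\T$ equals the degree $N$, whence $\|b_N\|_{H^1}\le2/\varepsilon$.

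Along a subsequence, $B_N$ converges locally uniformly to a self-map $F_\varepsilon$ of $\D$ fixing $0$, and $b_N$ converges locally uniformly to some $b\in H^1$. Then $F_\varepsilon'=bH$, so Lemma \ref{multiplier} and (\ref{eq:finite}) give
$$
F_\varepsilon'\in[H],\qquad |H(z)|\le\sqrt2\,\bigl(\|H\|_z+\varepsilon\bigr)\,\lambda_{F_\varepsilon}(z).
$$
Now let $\varepsilon\to0$ along a sequence for which $F_\varepsilon$ converges locally uniformly to a self-map $I$ fixing $0$. The derivatives $F_\varepsilon'$ are bounded in $A^2_1$, so they converge weakly to $I'$. Therefore
$$
I'\in[H],\qquad |H(z)|\le\sqrt2\,\|H\|_z\,\lambda_I(z).
$$
The inequality shows that $I$ is non-constant and, by Theorem \ref{control}(a), that $I$ controls $H$. By (c), $H\in[I']$, and so $[I']=[H]$. By (b), $I$ controls $I'$, and so $I$ is inner by (\ref{eq:inner}).

\subsection{Uniqueness}
\label{sec:uniqueness}

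Let $I$ and $J$ be inner functions with $[I']=[J']$. By (\ref{eq:inner}) and Theorem \ref{control}(b), $J$ controls $I'$. Write $q=I'/J'$ and $t=|q|(1-|J|^2)$. For $0<\rho<1$, consider
$$
v=\log\frac{\lambda_{\rho I}}{\lambda_J}=\log\frac{\rho\,t}{1-\rho^2|I|^2}.
$$
On the open set where $v>0$, we have $\Delta v=4(\lambda_{\rho I}^2-\lambda_J^2)\ge0$. Hence the continuous function $v^+$ is subharmonic. Since $v^+\le e^v\le t/(1-\rho^2)$, its means tend to $0$ as $r\to1$, which forces $v^+\equiv0$. Letting $\rho\to1$ gives $\lambda_I\le\lambda_J$, and by symmetry $\lambda_I=\lambda_J$.

Near a point where $J'\neq0$, the map $I\circ J^{-1}$ is thus a holomorphic local isometry of the hyperbolic metric. Such a map is the restriction of some $\tau\in\aut(\D)$, and $I=\tau\circ J$ by the identity theorem. This completes the proof of Theorem \ref{main}. \qed

\begin{remark}
(i) By \cite{Iv1}, the Liouville map $I_H$ of the canonical solution depends only on $[H]$, and $I_{F'}=F$ for inner $F$, both modulo $\aut(\D)$. So the function $I$ constructed above is the function $I_H$ of \cite{Iv1,Iv2}.

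(ii) Section \ref{sec:uniqueness} does not use Theorem \ref{heins}, which can be recovered from it by the continuity method of \cite{Heins}. Let $U\subset\mathbb C^{N-1}$ be the connected open set of monic polynomials of degree $N-1$ with all roots in $\D$. To $Q=\prod(z-a_j)\in U$, associate $B_Q=z\prod\frac{z-a_j}{1-\bar a_jz}$, and let $\Phi(Q)\in U$ be the polynomial whose roots are the critical points of $B_Q$ in $\D$. The map $\Phi$ is continuous. If $\Phi(Q)=\Phi(R)$, then $B_Q'/B_R'$ and its reciprocal are bounded, so $[B_Q']=[B_R']$ and $Q=R$ by uniqueness. By invariance of domain, $\Phi(U)$ is open. If $\Phi(Q_k)$ converges in $U$, then a subsequence of $B_{Q_k}$ tends to a Blaschke product of degree between $1$ and $N$. By Hurwitz's theorem, the limit has $N-1$ critical points in $\D$, so its degree is $N$ and no zero has escaped to $\T$. Thus $\Phi(U)$ is also closed in $U$, and $\Phi(U)=U$.
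\end{remark}

\subsection*{Declaration on the use of AI tools}
This note, including its proofs, was produced by an AI system.

\end{document}
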